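\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Source Of A Large Outbreak]{On The Discovery Of The Source \\ Of A Large Outbreak In Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C80}
\keywords{Random regular graphs, source detection, root finding, P\'olya urns.}

\begin{abstract}
We study vertex confidence sets for the source of a diffusion on a random $d$-regular graph with $N$ vertices, given one snapshot. As long as $N^\beta$ vertices are healthy, where $\beta>1-\log(d-1)/(d-2)$, the source can be found asymptotically as well as on the infinite regular tree. In particular, sets whose size does not depend on $N$ suffice. We also show that the source is lost once the number of healthy vertices drops below a smaller power of $N$.
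\end{abstract}
\maketitle

\section{Introduction}

An infection or a rumour starts at one vertex of a network and spreads along the edges. Later, we are told who has been reached, and asked where it began. Shah and Zaman~\cite{sz1} put this question in probabilistic form, and it is now one of the basic problems of network archaeology. On regular trees it is well understood: a bounded list of vertices contains the source with any prescribed probability, however large the outbreak~\cite{optimal,kl}. Real networks have cycles, though. In a sparse random graph with $N$ vertices, the infected vertices stop forming a tree when there are about $\sqrt N$ of them. To our knowledge, it has remained open whether a bounded list suffices beyond this point, and in particular when a positive fraction of the graph is infected. We answer this question for random regular graphs.

Fix $d\ge3$. Let $G$ be a uniformly random simple $d$-regular graph on $\{1,\dots,N\}$, and let the \emph{source} $v_1$ be a uniformly random vertex. Given the infected set $I_k=\{v_1,\dots,v_k\}$, pick a uniformly random edge with exactly one end in $I_k$, and let $v_{k+1}$ be its other end. Vertices that are not infected are \emph{healthy}. We see $G$ and the unordered set $I_n$. The best probability of success with $K$ guesses is
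\[
 Q_N(K,n)=\max_{H\colon |H|\le K}\Pr\{v_1\in H(G,I_n)\}.
\]
This is nonincreasing in $n$, since an observer can simulate further steps. Let $Q(K)$ be the limit as $n\to\infty$ of the corresponding probability on the infinite $d$-regular tree, and put
\[
 \beta_d=1-\frac{\log(d-1)}{d-2}.
\]
Our first result says that the cycles cost nothing until nearly everyone is infected.

\begin{thm}\label{main}
Fix $\beta>\beta_d$ and $K\ge1$. If $n\to\infty$ and $n\le N-N^\beta$, then
\[
 Q_N(K,n)\to Q(K).
\]
\end{thm}

For example, $\beta_3<0.31$, and $Q(1)=1/4$ when $d=3$~\cite{sz1}. On a random cubic graph in which all but $N^{0.31}$ vertices are infected, a single guess is thus correct with probability $1/4+o(1)$.

Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu~\cite[Theorem~1.2]{optimal} proved that $Q(K)\ge1-\eps$ when $K\ge c_1\exp\{c_2\sqrt{\log(1/\eps)}\}$, and that this is sharp up to the constants. Their bound therefore carries over.

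\begin{cor}
There are universal constants $c_1,c_2>0$ such that, under the assumptions of Theorem~\ref{main}, $\lim Q_N(K,n)\ge1-\eps$ whenever $0<\eps<1$ and
\[
 K\ge c_1\exp\left\{c_2\sqrt{\log(1/\eps)}\right\}.
\]
\end{cor}

For a large outbreak, a small sample of the healthy vertices is enough.

\begin{thm}\label{sample}
Fix $\beta>\beta_d$ and $K\ge1$, and let $n\ge N/2$. Place each vertex outside $I_n$ in a set $U$ independently with probability $q$, where $q(N-n)\ge N^\beta$. There is an algorithm which, given only $G$ and $U$, returns $K$ vertices that include $v_1$ with probability $Q(K)+o(1)$. It uses $O(N\log N)$ arithmetic operations.
\end{thm}

Finally, polynomially many healthy vertices are necessary.

\begin{thm}\label{lower}
There is $\beta'=\beta'(d)>0$ such that if $n\ge N-N^{\beta'}$ and $K=o(N)$, then $Q_N(K,n)\to0$.
\end{thm}

We do not determine the exact exponent at which the source is lost.

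\subsection{Related work}

Shah and Zaman~\cite{sz1} showed that rumor centrality gives the maximum likelihood estimate on regular trees. For general graphs they proposed a heuristic, which they tested by simulation. In~\cite{sz2} they computed $Q(1)$, and extended their analysis to sparse random graphs in the regime where the infected set is a tree. Bubeck, Devroye, and Lugosi~\cite{adam} introduced confidence sets of bounded size for the root of a growing tree, using P\'olya urns. Khim and Loh~\cite{kl} obtained such sets for diffusions on regular trees, Crane and Xu~\cite{cx} identified the optimal ones, and their size was determined in~\cite{optimal}.

Less is known when there are cycles. Dawkins, Li, and Xu~\cite{dlx} construct confidence sets with valid coverage on any graph, without showing that they are small. Zhu and Ying~\cite{zy} study a discrete-time cascade on Erd\H{o}s--R\'enyi graphs of growing degree. Shah \emph{et al.}~\cite{horizon} argue that, in related epidemic models, the source becomes unrecoverable at about the time the outbreak is macroscopic. Theorem~\ref{main} shows that in the present model it stays recoverable well after that time. Bounded confidence sets are also known for the first vertex of some growing graphs with cycles~\cite{bs,bcl,noisy}, where old vertices leave a trace in the graph itself. Here the graph is independent of the source, and a large neighbourhood of the source is entirely infected.

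Our starting point is the method of Devroye and Reddad~\cite{seed}, who cut a uniform attachment tree along a \emph{seed}. The pieces hanging from the seed are independent given their sizes, their proportions are asymptotically Dirichlet, and a centrality computed from these proportions finds the seed. We take the first few infected vertices as the seed. The pieces now run into each other, and we cannot see their sizes. They are still exchangeable, however, and this lets us recover the proportions.

Two other ingredients have precedents. Devroye, Lugosi, and Maitra~\cite{noisy} first filter out the old vertices of a noisy tree, by their degrees, and then use exchangeability to apply a centrality to them. We follow this plan with a different filter. Our explorations of the configuration model are of the kind used for first-passage percolation in~\cite{adl,bhh,dklp}.

\subsection{Content of the paper}

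In Section~\ref{early}, we mark an oriented edge if unusually few non-backtracking walks starting with it end in $U$. We show that the marked edges are roughly those reached first by the infection. In Section~\ref{source}, we count marks to recover the proportions of the urn, and prove Theorems~\ref{main} and~\ref{sample}. Theorem~\ref{lower} is proved in Section~\ref{losing}. Some standard estimates are collected in Appendix~\ref{app}.

\subsection{Notation and background}

Throughout,
\[
 b=d-1,\qquad \alpha=d-2,\qquad L=\log N,\qquad M=\lceil Ne^{-\sqrt L}\rceil .
\]
Constants may depend on $d$ and on other fixed parameters. We write $B(v,r)$ for the ball of radius $r$ about $v$, and $\Gamma_i$ for a sum of $i$ independent standard exponentials. For a tree $T$, $(T,v)_{u\downarrow}$ is the set of vertices whose path to $v$ contains $u$.

We generate $G$ by the configuration model: each vertex has $d$ half-edges, and these are paired uniformly at random. The result is simple with probability bounded away from zero, and is uniform given that it is simple~\cite{bollobas}. An event holds \emph{w.h.p.} if the probability that $G$ is simple and the event fails tends to zero.

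The \emph{tail} of a half-edge is its own vertex, and its \emph{head} is the vertex of its partner. A \emph{walk} is a sequence of half-edges in which each one after the first is at the head of the previous one, and is not its partner. There are thus $b^{r-1}$ walks of length $r$ starting with a given half-edge.

We run the diffusion in continuous time. Each half-edge has an independent standard exponential clock, which starts when its tail is infected. When it rings, its head becomes infected if it was healthy. Let $t_k$ be the time at which $v_k$ is infected, with $t_1=0$. The $d$ clocks that can infect $x$ are its \emph{incoming clocks}. By memorylessness, we may continue with fresh clocks after any time $t_k$.

We often reveal the partner of a half-edge only when its clock rings. An unpaired half-edge with an infected tail is \emph{live}. The \emph{history} is everything revealed so far. Given the history, the unpaired half-edges are paired uniformly.

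\section{Finding the early edges}\label{early}

In this section and the next we are in the setting of Theorem~\ref{sample}, and write $m=q(N-n)$. W.h.p., $m/2\le|U|\le2m$.

\subsection{The healthy vertices as a random sample}

We first show that $U$ resembles a random sample of the vertices that are healthy at time $t_M$. The lemma holds for all $N/2\le n<N$ and $0<q\le 1$.

\begin{lem}\label{thin}
There are random sets $U^-,U^+$, disjoint from $I_M$, such that $U^-\subseteq U\subseteq U^+$ w.h.p. Given a graph $G$ satisfying Lemma~\ref{graph}(i) and the history at time $t_M$, the vertices outside $I_M$ belong to $U^-$ independently with probability $N^{-o(1)}m/N$, and each belongs to $U^+$ with probability at most $N^{o(1)}m/N$.
\end{lem}

\begin{proof}
Use fresh clocks from time $t_M$ on. For $x\notin I_M$, explore backwards from $x$: start the incoming clocks of each vertex when it is found, and when one rings, add the vertex at the other end of its edge. Let $D_x$ be the time needed to find $J=\lceil e^{2\sqrt L}\rceil$ vertices, counting $x$.

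By Lemma~\ref{graph}(i), when $i$ vertices have been found, the next is found at rate at least $\rho_i=\max\{d,ci\}$. With $\lambda=d-1/L$,
\[
 \E\{e^{\lambda D_x}\mid G,I_M\}\le\prod_{i<J}\frac{\rho_i}{\rho_i-\lambda}\le (LJ)^{O(1)}.
\]
Hence, for $u\le L$,
\begin{equation}\label{tail}
 \Pr\{D_x>u\mid G,I_M\}\le e^{-du+O(\sqrt L)} .
\end{equation}

Now condition only on the history, and reveal pairings as the backward exploration needs them. By Lemma~\ref{growth}, we may assume that at least $\alpha M/2$ half-edges are live. Until the exploration meets $I_M$, each pairing takes it there with probability at least $\alpha M/(2dN)$. The first $J$ vertices therefore avoid $I_M$ with probability at most $\exp\{-\Omega(e^{\sqrt L})\}$. By a union bound, w.h.p.\ every $x\notin I_M$ is infected by time $t_M+D_x$.

Let
\[
 s=\frac1d\log\frac N{N-n},\qquad u^\pm=s\pm L^{2/3}.
\]
By \eqref{tail} and Markov's inequality, w.h.p.\ fewer than $N-n$ vertices have $D_x>u^+$, so $t_n\le t_M+u^+$. If $u^->0$, the number of $x\notin I_M$ whose incoming clocks all exceed $u^-$ is binomial with parameters $N-M$ and $e^{-du^-}$. It exceeds $N-n$ w.h.p., so $t_n>t_M+u^-$. This last inequality is trivial if $u^-\le0$. Thus w.h.p.
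\begin{equation}\label{late}
 D_x>u^-\quad\text{for every }x\notin I_n .
\end{equation}

Toss the coins of bias $q$ which define $U$ for all vertices in advance. Among the $x\notin I_M$ whose coin succeeds, let $U^-$ consist of those whose incoming clocks all exceed $u^+$, and let $U^+$ consist of those with $D_x>u^-$. These sets have the stated properties, since $qe^{-ds}=m/N$.
\end{proof}

\subsection{Marks}

We may assume $\beta<1$. Fix $\gamma>0$ so small that
\[
 (1-\gamma)\frac{\log b}{\alpha}+\beta>1,\qquad \gamma(1+70b\log b)<\frac14 .
\]
The first condition can be met because $\beta>\beta_d$. Put $\eta=\gamma/100$ and
\begin{gather*}
 r=\lfloor(1-\gamma)L/\alpha\rfloor,\qquad R=\lceil10b\gamma L\rceil,\qquad j=\lceil\log_bL\rceil+1,\\
 k_0=\lceil N^{\gamma/2}\rceil,\qquad k_\pm=\lceil N^{\gamma\pm\eta}\rceil .
\end{gather*}
For some $c>0$ and all large $N$,
\begin{equation}\label{sizes}
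 b^rm/N\ge N^c,\qquad b^r\le N^{0.7},\qquad N^\gamma b^{7R}\le N^{1/4}.
\end{equation}
Let $\Delta=\eta L/(2\alpha)$. By Lemma~\ref{growth}, w.h.p.
\begin{equation}\label{window}
 t_M-t_{k_+}\le r-\Delta,\qquad t_M-t_{k_-}\ge r+\Delta .
\end{equation}
By Chernoff's bound, there is $\kappa>0$ such that, for large $N$,
\begin{equation}\label{gam}
 \Pr\{|\Gamma_i-r|\ge\Delta\}\le N^{-3\kappa}\qquad(r-j\le i\le r).
\end{equation}

For a half-edge $h$, let $Y(h)$ be the fraction of the walks of length $r$ starting with $h$ that end in $U$. Call $h$ \emph{tree-like} if the walks of length at most $j$ starting with $h$ end at distinct vertices, all different from the tail of $h$. We say that $h$ is \emph{marked} if it is tree-like and
\[
 Y(h)\le N^{-\kappa}|U|/N .
\]

\begin{prop}\label{many}
W.h.p., at least half of the half-edges that are live at time $t_{k_-}$ are marked.
\end{prop}

\begin{proof}
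These half-edges are tree-like w.h.p., by Lemma~\ref{near}. Condition on $G$ and on the history at time $t_{k_-}$. The end of any walk of length $r$ starting with one of them is within distance $r$ of $I_{k_-}$. By \eqref{gam}, it is still healthy at time $t_{k_-}+r+\Delta$ with probability at most $N^{-3\kappa}$. By Markov's inequality and \eqref{window}, w.h.p.\ at most a fraction $N^{-2\kappa}$ of all these walks end outside $I_M$.

By Lemma~\ref{thin} and Markov's inequality again, the average of $Y(h)$ over the half-edges in question is w.h.p.\ at most $N^{-3\kappa/2}m/N$. So at most a fraction $2N^{-\kappa/2}$ of them are unmarked.
\end{proof}

In the other direction, we need a bound for all half-edges at once.

\begin{prop}\label{few}
W.h.p., the tail of every marked half-edge is within distance $j$ of $I_{k_+}$.
\end{prop}

\begin{proof}
Fix $h$. Let $\sigma_h$ be the event that $h$ is tree-like, its tail is at distance more than $j$ from $I_{k_+}$, and \eqref{window} holds. There are $\ell=b^{j-1}\in[L,bL]$ walks of length $j$ starting with $h$. Call their ends $y_1,\dots,y_\ell$. Let $f_i$ be the fraction of the extensions of the $i$-th walk to length $r$ that end in $I_M$. We claim that
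\begin{equation}\label{product}
 \E\Bigl\{\mathbf 1_{\sigma_h}\prod_{i=1}^\ell f_i\Bigr\}\le e^{-\Omega(L^{3/2})}.
\end{equation}
Choose one extension of each walk, uniformly and independently. The left side is the probability that $\sigma_h$ holds and all $\ell$ extensions end in $I_M$.

We reveal the graph in three stages. First reveal the walks of length $j$, which we may assume form a tree. Next reveal the continuations from $y_1,\dots,y_\ell$ in turn, one step at a time. Abandon a continuation if it steps on a vertex already seen, and skip it if its first vertex $y_i$ has already been stepped on in this way. The vertices seen so far form a set $\Pi$ of size $O(L^2)$. Finally, run the infection until time $t_M$, revealing the remaining pairings as clocks ring.

A pairing in the last two stages is a \emph{hit} if the randomly chosen partner belongs to a vertex already in $\Pi$. There are at most $2dM$ pairings, and each is a hit with conditional probability $O(L^2/N)$. The probability of $\ell/8$ or more hits is at most
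\[
 \bigl(O(L^2M/N)\bigr)^{\ell/8}=e^{-\Omega(L^{3/2})}.
\]
A continuation, including its first vertex, is \emph{spoiled} if it contains the source or an end of a hit. If there are fewer than $\ell/8$ hits, at least $\ell/2$ continuations are unspoiled.

An unspoiled continuation is complete, and before time $t_M$ the infection can enter it only through the edge from the parent of $y_i$ to $y_i$. On $\sigma_h$, this parent is infected after time $t_{k_+}$. So if the continuation ends in $I_M$, then the $r-j+1$ clocks leading from the parent to its end sum to at most $r-\Delta$. The clocks of different complete continuations are distinct, and are independent of the first two stages. By \eqref{gam}, the probability that $\ell/2$ of the sums are this small is at most $2^\ell N^{-3\kappa\ell/2}$. This proves \eqref{product}.

Since $2^\ell=N^{O(1)}$, Markov's inequality and a union bound show that w.h.p., whenever $\sigma_h$ holds, some $f_i$ is less than $1/2$. At least $b^{r-1}/(2\ell)$ walks starting with $h$ then end outside $I_M$. By Lemma~\ref{graph}(ii) and the Cauchy--Schwarz inequality, they have at least $b^rN^{-o(1)}$ distinct ends.

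By Lemma~\ref{thin}, the number of these ends in $U^-$ is conditionally binomial, with mean at least $N^{-o(1)}b^rm/N$. By \eqref{sizes}, this is at least a positive power of $N$. Chernoff's bound and another union bound give $Y(h)\ge N^{-o(1)}m/N$ for all such $h$, so none of them is marked.
\end{proof}

\section{Finding the source}\label{source}

\subsection{Rumor centrality with weights}

Consider the diffusion on the infinite $d$-regular tree, rooted at $v_1$. The set $I_k$ has $\alpha k+2$ boundary edges, and beyond each lies a \emph{branch}. The numbers of boundary edges in these branches evolve as a P\'olya urn, which starts with one ball of each colour and gains $\alpha$ balls at each draw. The proportions of infected vertices in the branches therefore converge almost surely to a Dirichlet vector, with all parameters equal to $1/\alpha$.

For $u\ne v_1$, let $X_u\in(0,1)$ be the limiting proportion of infected vertices that descend from $u$, counting $u$ itself. Define
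\[
 \rho(v)=\prod_{u\in(v_1,v]}\frac{1-X_u}{X_u},\qquad \mathcal R=\{v\neq v_1\colon\rho(v)<1\},
\]
where $(v_1,v]$ is the path from $v_1$ to $v$ without its first vertex.

Let $w$ be a finitely supported probability measure on the tree, and let $T$ be the smallest subtree containing its support. For $v\in T$, put
\[
 \varphi_w(v)=\prod_{u\in T\setminus\{v\}}w\bigl((T,v)_{u\downarrow}\bigr).
\]
When $w$ is uniform on $I_k$, minimizing $\varphi_w$ is the rumor centrality rule of~\cite{sz1}. Write $w_u$ for the mass of the descendants of $u$. If $v_1,v\in T$, then
\begin{equation}\label{ratio}
 \frac{\varphi_w(v)}{\varphi_w(v_1)}=\prod_{u\in(v_1,v]}\frac{1-w_u}{w_u}.
\end{equation}

\begin{lem}\label{rank}
The set $\mathcal R$ is almost surely finite. Suppose that a sequence of random measures $w$ satisfies $w_{v_i}\to X_{v_i}$ in probability for each fixed $i\ge2$. Then, with probability tending to one, $v_1\in T$ and
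\[
 \{v\in T\setminus\{v_1\}\colon\varphi_w(v)\le\varphi_w(v_1)\}=\mathcal R ,
\]
with strict inequality for every $v\in\mathcal R$.
\end{lem}

\begin{proof}
Fix $i\ge2$. Given $I_i$ and $v_i$, the quantity $\rho(v_i)$ is a rational function of a Dirichlet vector. It tends to zero as $X_{v_i}\to1$, so it is not constant. Hence $\rho(v_i)\ne1$ almost surely. Since $0<X_{v_i}<1$, the vertices $v_1$ and $v_i$ lie in $T$ with probability tending to one. By \eqref{ratio}, the conclusion holds when restricted to any fixed $I_k$.

It remains to exclude the other vertices. Remove the edges of $I_k$, and let $\mu_k$ be the largest $w$-mass of a component. This is a continuous function of $w_{v_2},\dots,w_{v_k}$. Its limit is at most $d$ times the largest Dirichlet coordinate, which tends to zero in probability as $k\to\infty$.

Suppose $k'\le k$ and $\mu_{k'}<1/2$, and put $A=\prod_{i=2}^{k'}(1-w_{v_i})$. In \eqref{ratio}, the factors with $u\in I_{k'}$ have product at least $A$, and all others are at least one. If $v\notin I_k$, the last factor is at least $(1-\mu_k)/\mu_k$. So the ratio exceeds one for all $v\notin I_k$ as soon as $\mu_k<A/2$. The limit of $A$ is positive. Choosing first $k'$ and then $k$ large, both conditions hold with limiting probability arbitrarily close to one. The same argument with $X_u$ in place of $w_u$ shows that $\Pr\{\mathcal R\subseteq I_k\}\to1$.
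\end{proof}

Given that $I_k$ induces a particular tree in a $d$-regular graph, every possible order of infection has the same probability $\prod_{i<k}(\alpha i+2)^{-1}$. The number of such orders starting at $v$ is $(k-1)!/\prod_{u\ne v}|(I_k,v)_{u\downarrow}|$. The best $K$ guesses are therefore the $K$ minimizers of $\varphi_w$, for $w$ uniform on $I_k$, as shown in~\cite{cx,sz1}. By Lemma~\ref{rank},
\begin{equation}\label{value}
 Q(K)=\Pr\{|\mathcal R|<K\}.
\end{equation}

\subsection{Weighing the branches of a seed}

We can now state the algorithm.
\begin{enumerate}[label=(\roman*)]
\item Compute the marks, and let $a$ be the tail of any marked half-edge.
\item In the tree $B(a,2R)$, put a unit mass at the head of every marked half-edge that points away from $a$. Normalize to get a probability measure $w$.
\item Return the $K$ vertices with the smallest values of $\varphi_w$.
\end{enumerate}
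If a step is impossible, return anything. By Propositions~\ref{many} and~\ref{few} and Lemma~\ref{near}, w.h.p.\ marks exist, they all lie in $B(v_1,R)$, and $B(v_1,3R)$ is a tree. Thus $B(a,2R)$ is a tree that contains all the marks. The values $Y(h)$ are obtained by $r$ multiplications with the non-backtracking matrix, and the whole procedure takes $O(N\log N)$ operations.

Given $G$, couple the infection with the diffusion on the infinite tree, so that they agree while the infection stays within a ball about $v_1$ that is a tree. The law of the diffusion on the tree does not depend on $G$. By Lemma~\ref{near}, w.h.p.\ the two agree for the first $k_+$ steps.

\begin{prop}\label{weights}
For each fixed $i\ge2$ and $\eps>0$, w.h.p.\ $|w_{v_i}-X_{v_i}|\le\eps$.
\end{prop}

\begin{proof}
Take $I_{k_0}$ as the seed, and condition on the history at time $t_{k_0}$. We may assume that the seed is a tree with $\ell=\alpha k_0+2$ live half-edges $h_1,\dots,h_\ell$.

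Define $Y^\circ$ like $Y$, but discarding every walk which steps into the seed. Let $Z_p$ be the number of walks of length at most $R$ which start with $h_p$, never step into the seed, and whose last half-edge $g$ satisfies
\[
 Y^\circ(g)\le N^{-\kappa}|U|/N .
\]
The joint law of the remaining pairing and the remaining clocks is invariant under permutations of $h_1,\dots,h_\ell$. Such a permutation does not change $U$, and it permutes the $Z_p$. So $(Z_1,\dots,Z_\ell)$ is exchangeable given the history.

By Lemma~\ref{near}(iii), w.h.p.\ no walk is discarded in the definition of the $Z_p$. Then $Z_p$ is the number of marked half-edges pointing away from $v_1$ in the branch of $h_p$, including $h_p$ itself. Proposition~\ref{many} gives, w.h.p.,
\[
 Z:=\sum_pZ_p\ge k_-/2 .
\]

We next show that no branch dominates. Let $V_p$ be the number of vertices of $I_{k_+}$ in the branch of $h_p$. By Proposition~\ref{few} and $b^j=O(L)$, w.h.p.\ $Z_p=O(L(1+V_p))$ for all $p$. In the urn, if one colour has $x$ balls out of $y$, then $x(x+\alpha)/(y(y+\alpha))$ is a martingale. For the diffusion on the tree, this gives $\E\{V_p^2\}=O(k_+^2/k_0^2)$, and so
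\[
 \Pr\Bigl\{\max_pV_p>k_+k_0^{-1/4}\Bigr\}=O(k_0^{-1/2})+o(1).
\]
Consequently, w.h.p.,
\begin{equation}\label{spread}
 \max_pZ_p/Z\le N^{2\eta-\gamma/8+o(1)}\to0 .
\end{equation}

Let $A$ be the set of $p$ for which the tail of $h_p$ descends from $v_i$. It is determined by the history. Condition also on the multiset of values of the $Z_p$. By exchangeability, when $Z>0$, the ratio $\sum_{p\in A}Z_p/Z$ is the sum of a sample drawn without replacement. Its mean is $|A|/\ell$, and its variance is at most $\max_pZ_p/Z$. By \eqref{spread} and Chebyshev's inequality, it is $|A|/\ell+o(1)$ w.h.p. Moreover, $|A|/\ell-X_{v_i}\to0$ in probability, by the convergence of the urn.

Finally, the directions away from $a$ and away from $v_1$ differ only on the path between these two vertices, which has at most $R$ edges. The seed has fewer than $k_0$ edges. The masses used by the algorithm therefore differ from those counted by the $Z_p$ in $O(R+k_0)=o(Z)$ places.
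\end{proof}

Theorem~\ref{sample} follows from Proposition~\ref{weights}, Lemma~\ref{rank}, and \eqref{value}. Conditioning on $G$ being simple does not affect the law of $\mathcal R$, since $\mathcal R$ is independent of $G$.

\begin{proof}[Proof of Theorem~\ref{main}]
Simulate further steps, if necessary, until half of the vertices are infected. Theorem~\ref{sample} with $q=1$ then gives $\liminf Q_N(K,n)\ge Q(K)$.

Conversely, for fixed $k$ and large $N$, we have $Q_N(K,n)\le Q_N(K,k)$. The ball $B(v_1,k)$ is a tree w.h.p. By the discussion before \eqref{value}, $Q_N(K,k)$ tends to the best probability of success on the infinite tree after $k$ infections. Now let $k\to\infty$.
\end{proof}

\section{Losing the source}\label{losing}

We show that the last few healthy vertices form an almost uniformly random set, even given the graph and the source. Fix $\delta>0$ so small that $b^{R'}\le N^{1/20}$ for large $N$, where
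\[
 R'=\lceil4b\delta L\rceil,\qquad M'=\lceil N^{1-\delta}\rceil,\qquad u_*=1.1\,\delta L/\alpha .
\]
In any $d$-regular graph, the probability that some path with $R'$ edges leading to a given vertex has clocks summing to at most $u_*$ is at most
\begin{equation}\label{fast}
 d\,(ebu_*/R')^{R'}\le d\,(3/4)^{R'} .
\end{equation}
Use fresh clocks from time $t_{M'}$ on. For $x\notin I_{M'}$, let $\tau_x$ be the least sum of clocks along a path with at most $R'$ edges from $I_{M'}$ to $x$, or $\infty$ if there is none. Write $F_x(u)=\Pr\{\tau_x\le u\mid G,I_{M'}\}$.

\begin{lem}\label{same}
There is $c_0\in(0,\delta)$ with the following property. Given a history at time $t_{M'}$ that satisfies Lemma~\ref{growth}, there is a continuous nondecreasing function $F$ with $F(u_*)\ge1-N^{-c_0}$ such that, for each $x\notin I_{M'}$,
\[
 \Pr\Bigl\{\sup_{u\le u_*}|F_x(u)-F(u)|>N^{-c_0}\Bigr\}\le N^{-c_0}.
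\]
\end{lem}

\begin{proof}
Let $\pi=\Theta(N^{-\delta})$ be the fraction of unpaired half-edges that are live. Explore $B(x,R')$ from $x$, without going past infected vertices. This takes $O(N^{1/20})$ pairings. Each finds a live half-edge with probability $\pi+O(N^{-1/2})$, and returns to an explored healthy vertex with probability $O(N^{-1/2})$.

With an error of $O(N^{-2/5})$, we may thus replace the graph by the $d$-regular tree rooted at $x$, in which every other vertex is infected independently with probability $\pi$. In this model, let $F(u)=\E\{F_x(u)\}$.

The backward exploration from $x$ in the tree finds its next vertex at rate $d+\alpha(i-1)$ when it has $i$ vertices. The time $D$ needed to find $J'=\lceil N^{1.05\delta}\rceil$ vertices satisfies $\E\{e^D\}=O(J'^{1/\alpha})$. Hence $\Pr\{D>u_*\}=O(N^{-0.05\delta/\alpha})$. One of these vertices is infected, except with probability at most $e^{-\pi(J'-1)}$. Together with \eqref{fast}, this gives the bound on $F(u_*)$ for small $c_0$.

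Let $\theta=\sqrt b-1$. Changing the state of a vertex at depth $i$ changes $F_x(u)$ by at most $\Pr\{\Gamma_i\le u\}\le e^{\theta u}b^{-i/2}$. By the Efron--Stein inequality, for $u\le u_*$,
\[
 \mathbf{Var}\{F_x(u)\}\le\pi\sum_{i=1}^{R'}db^{i-1}e^{2\theta u_*}b^{-i}\le N^{-\delta/20},
\]
because $2\theta/\alpha=2/(\sqrt b+1)<0.83$. Apply Chebyshev's inequality at $u_*$ and at $O(N^{c_0})$ points between which $F$ increases by at most $N^{-c_0}/2$. By monotonicity, the supremum exceeds $N^{-c_0}$ with probability $O(N^{3c_0-\delta/20})$. This is small enough if $c_0<\delta/80$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\beta'=c_0/(20d+10)$. By monotonicity, we may assume that $m=N-n$ equals $\lfloor N^{\beta'}\rfloor$. Let $s=\log(N/m)/d$ and $s_0=s-2\log m$. Call $x$ a \emph{trap} if its incoming clocks, renewed at time $t_{M'}$, all exceed $s_0$. Each vertex is a trap independently with probability $m_0/N$, where
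\[
 m_0=m^{2d+1}\le N^{c_0/10}.
\]
The set of traps is independent of $G$ and of the history at time $t_{M'}$.

We first show that w.h.p.\ every $x\notin I_n$ is a trap. In the proof of Lemma~\ref{thin}, take the incoming clocks of the vertices that are healthy at time $t_M$ to be what remains of the present ones. If $x$ is not a trap, the first step of its backward exploration takes time at most $s_0$.

Let $C$ be a large constant, and suppose that $B(x,C)$ is a tree. By this and Lemma~\ref{graph}(i), all later steps have rate at least $\max\{d+1,ci\}$. As in \eqref{tail}, they take longer than $u$ with probability at most $e^{-(d+1)u+O(\sqrt L)}$. So the probability that $x$ is not a trap and $D_x>u^-$ is at most
\[
 \int_0^{s_0}de^{-dy}e^{-(d+1)(u^--y)+O(\sqrt L)}\,\mathrm dy\le N^{o(1)}\frac mN\,m^{-2}.
\]
The sum over $x$ tends to zero. The expected number of $x$ for which $B(x,C)$ is not a tree is $O(1)$, and by \eqref{tail} w.h.p.\ none of these has $D_x>u^-$. The claim now follows from \eqref{late}.

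Next we find the order in which the traps are infected. W.h.p.\ there are between $m$ and $2m_0$ traps, none is in $I_{M'}$, their balls of radius $R'$ are disjoint, and each satisfies $\sup_{u\le u_*}|F_x(u)-F(u)|\le N^{-c_0}$. Condition on $G$, the history at time $t_{M'}$, and the set of traps, and assume these properties.

After subtracting $s_0$, the incoming clocks of the traps are independent standard exponentials. The clocks of each other vertex are conditioned on an event of probability $1-m_0/N$. Inside the balls we may ignore this, at a total variation cost of $O(m_0^2N^{1/20}/N)$. The variables $\tau_x$, computed with the reduced clocks, are then independent with distribution functions $F_x$. We can write $\tau_x=F_x^{-1}(\xi_x)$, where the $\xi_x$ are independent uniform variables on $[0,1]$.

W.h.p.\ all $\xi_x$ are below $1-2N^{-c_0}$, and they are pairwise more than $2N^{-c_0}$ apart. Then $\tau_x\le u_*$ and $|F(\tau_x)-\xi_x|\le N^{-c_0}$, so the $\tau_x$ are in the same order as the $\xi_x$. By \eqref{fast} and a union bound, w.h.p.\ longer paths play no role, and each trap $x$ is infected at time $t_{M'}+s_0+\tau_x$.

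Thus w.h.p.\ the complement of $I_n$ consists of the $m$ traps with the largest $\xi_x$. This last set is independent of $(G,v_1)$. Since $v_1$ is uniform given $G$, we conclude that $Q_N(K,n)\le K/N+o(1)$.
\end{proof}

\section{Open problems}

Several questions remain.
\begin{enumerate}[label=\textit{\arabic*.}]
\item \textit{The exact exponent.} Our marks detect spheres in which most healthy vertices are missing. At the larger distance $\sqrt b\,L/\alpha$ from the source, only a small fraction is missing, but there are more vertices to count. A linearized computation, which we have not made rigorous, suggests that the source is lost when the number of healthy vertices passes $N^{\beta_*}$, where
\[
 \beta_*\overset{?}{=}\frac{\sqrt{d-1}-1}{\sqrt{d-1}+1}.
\]
\item \textit{Unequal degrees.} Do bounded confidence sets exist for large outbreaks in the giant component of a sparse Erd\H{o}s--R\'enyi graph? The exchangeability in Proposition~\ref{weights} holds in any configuration model, but the marks must be adapted.
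\item \textit{Deterministic graphs.} Which regular graphs of large girth satisfy Theorem~\ref{main} with $n=N/2$? What happens on $\mathbb Z^d$?
\end{enumerate}

\appendix
\section{Supporting lemmas}\label{app}

We use two known facts about a random $d$-regular graph with $d\ge3$. With probability tending to one, it is $d$-connected~\cite[Section~7.6]{bollobas}, and all eigenvalues of its adjacency matrix but the largest are at most $2\sqrt b+o(1)$ in absolute value~\cite{friedman}.

\begin{lem}\label{graph}
There is $c>0$ such that w.h.p.:
\begin{enumerate}[label=(\roman*)]
\item every set $A$ of vertices with $1\le|A|\le N/2$ has at least $\max\{d,c|A|\}$ boundary edges;
\item if $b^r\le N$ and $W_r(v,x)$ counts the walks of length $r\ge1$ from $v$ to $x$, then $\sum_xW_r(v,x)^2\le b^rN^{o(1)}$ for every $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the connectivity and the spectral gap. For (ii), the matrix $W_r$ is obtained by applying the polynomial
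\[
 P_r(\lambda)=b^{r/2}\left(\mathsf U_r\Bigl(\frac\lambda{2\sqrt b}\Bigr)-\frac1b\,\mathsf U_{r-2}\Bigl(\frac\lambda{2\sqrt b}\Bigr)\right)
\]
to the adjacency matrix, where $\mathsf U_r$ is the Chebyshev polynomial of the second kind~\cite{abls}. For $|z|\le1+o(1)$ we have $|\mathsf U_r(z)|\le(r+1)(1+o(1))^r=N^{o(1)}$. Expanding in eigenvectors, the sum is at most $(db^{r-1})^2/N+b^rN^{o(1)}$.
\end{proof}

\begin{lem}\label{growth}
W.h.p., uniformly for $k\le M$, we have $|t_k-\log(k)/\alpha|\le\sqrt L$, and $(1+o(1))(\alpha k+2)$ half-edges are live at time $t_k$.
\end{lem}

\begin{proof}
A ring of a live half-edge is a \emph{collision} if its partner is also live. After $i$ such rings, of which $c_i$ are collisions, there are $1+i-c_i$ infected vertices and $d+\alpha i-dc_i$ live half-edges. For $i\le2M$, the next ring is a collision with conditional probability $O((i+1)/N)$. By a union bound and Chernoff's bound, w.h.p.\ $c_i=0$ for $i\le N^{1/3}$, and $c_i\le i/L^2$ for all $i\le2M$.

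Given this sequence, the waiting times are independent exponentials with rates $(d+\alpha i)(1+O(L^{-2}))$. The time of the $i$-th ring has mean $\log(i+1)/\alpha+O(1)$, and the variances of the waiting times have a bounded sum. Kolmogorov's inequality completes the proof.
\end{proof}

\begin{lem}\label{near}
With the parameters of Section~\ref{early}, w.h.p.:
\begin{enumerate}[label=(\roman*)]
\item $I_{k_+}\subseteq B(v_1,R-j-1)$;
\item $B(v_1,3R)$ induces a tree;
\item no walk of length at most $R+r$, starting with a half-edge that is live at time $t_{k_0}$, steps into $I_{k_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{growth}, w.h.p.\ $t_{k_+}\le3\gamma L$. Let $i=\lceil9b\gamma L\rceil$. The probability that some path with $i$ edges from $v_1$ has clocks summing to at most $3\gamma L$ is at most $db^{i-1}(3\gamma L)^i/i!\le d(e/3)^i$. This gives (i).

Exploring the ball in (ii) closes a cycle with probability $O(b^{6R}/N)$.

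For (iii), condition on the history at time $t_{k_0}$. A walk is specified by its first half-edge and by one of $b$ choices at each later step, so there are $O(k_0b^{R+r})$ possibilities. Reveal one of them step by step, until it meets $I_{k_0}$ or itself. Each step does so with probability $O(k_0/N)$. The total probability is $O(Lk_0^2b^{R+r}/N)$.

The last two bounds tend to zero by \eqref{sizes}.
\end{proof}

\end{document}
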